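\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\MS}{\mathsf{MS}}
\newcommand{\F}{\mathcal F}
\newcommand{\Sa}{\mathbb S}
\newcommand{\Mi}{\mathbb M}
\newcommand{\La}{\mathbb L}
\newcommand{\Si}{\mathbb V}
\newcommand{\Ma}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\res}{\mathord{\restriction}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\title{$\Sigma^1_3$ sets in the Miller and Laver models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schilhan proved the Mansfield--Solovay Theorem for $\Sigma^1_3$ sets in the Sacks model. We prove it in the Miller and Laver models, and for mixed iterations of these three forcings. Over $L$ this is optimal, and the theorem already fails for $\Pi^1_2$ sets once Silver or Mathias forcing is mixed in. For iterations of arbitrary definable proper tree forcings, we give a necessary and sufficient condition for the theorem to hold relative to the stages of the iteration.
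\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Mansfield and Solovay, a $\Sigma^1_2(r)$ set of reals with an element outside $L[r]$ has a (non-empty) perfect subset. We use Schilhan's notation \cite{Sch} for its generalizations.

\begin{definition}
For a lightface pointclass $\Gamma$ and an inner model $V$, $\MS(\Gamma,V)$ states that, for each real $r$, every set in $\Gamma(r)$ is contained in $V[r]$ or has a perfect subset. $\MS(\Gamma)$ abbreviates $\MS(\Gamma,L)$.
\end{definition}

Above $\Sigma^1_2$, the truth of this statement depends on the model. Adding random reals to $L$ makes $\MS(\Pi^1_2)$ fail, whereas adding uncountably many Cohen reals gives it for all ordinal definable sets (see \cite{Sch}). Chen \cite{Chen} has recently shown that one Cohen real is not enough for the latter. The main theorem of \cite{Sch} is that $\MS(\Sigma^1_3,V)$ holds after a countable support iteration of Sacks forcing over $V$ whose length is $1$ or has uncountable cofinality. Its proof uses homogeneity, the compactness of conditions and the known degree structure of the Sacks model. That paper also raises the issue of the other classical models.

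Write $\Sa,\Mi,\La,\Si,\Ma$ for Sacks, Miller, Laver, Silver and Mathias forcing. Given a non-empty family $\F$ of definable forcings, an \emph{$\F$-iteration} is a countable support iteration whose iterands are members of $\F$, chosen by a function in the ground model. It is \emph{recurrent} if its length $\lambda$ has uncountable cofinality and every member of $\F$ is used cofinally often. Our main result is the following. The case $\F=\{\Sa\}$ is Schilhan's theorem for long iterations.

\begin{thm}\label{thm:main}
Let $\F\subseteq\{\Sa,\Mi,\La\}$ and let $G$ be generic over $V$ for a recurrent $\F$-iteration. Then $V[G]\models\MS(\Sigma^1_3,V)$.
\end{thm}

Over $L$, neither the pointclass nor the list of forcings can be enlarged in the obvious ways.

\begin{thm}\label{thm:L}
Let $\F\subseteq\{\Sa,\Mi,\La,\Si,\Ma\}$ and let $G$ be generic over $L$ for a recurrent $\F$-iteration. If $\Ma\in\F$, assume that it is used at some countable stage.
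\begin{enumerate}
\item If $\F\subseteq\{\Sa,\Mi,\La\}$, then $L[G]\models\MS(\Sigma^1_3)\wedge\neg\MS(\Pi^1_3)$.
\item Otherwise, $L[G]\models\neg\MS(\Pi^1_2)$.
\end{enumerate}
\end{thm}

The counterexample for Mathias forcing uses a parameter $r$ for which $L[r]$ is not a stage of the iteration. If we measure parameters by stages, a much more general theorem is available.

\begin{definition}
Let $G$ be generic for an iteration of length $\lambda$. Then $\MS^*(\Sigma^1_3)$ states that, for each $\beta<\lambda$, every $\Sigma^1_3$ set with a parameter in $V[G_\beta]$ is contained in $V[G_\beta]$ or has a perfect subset.
\end{definition}

The \emph{nep tree forcings} of Definition~\ref{def:nep} include all those named so far. A $\mathbf\Sigma^1_2$ set is \emph{$\QQ$-null} if $\QQ$ forces that its generic real is not in it.

\begin{thm}\label{thm:criterion}
Let $\F$ be a countable family of nep tree forcings and let $G$ be generic over $V$ for a recurrent $\F$-iteration. Then $V[G]\models\MS^*(\Sigma^1_3)$ if and only if the following holds in $V[G]$ for each $\QQ\in\F$.
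\begin{itemize}
\item[$(\star_\QQ)$] If $T\in\QQ$, $f\colon[T]\to\omega^\omega$ is a Borel function with $\QQ$-null fibers, and $Z$ is a $\QQ$-null $\mathbf\Sigma^1_2$ set, then $f''([T]\setminus Z)$ has a perfect subset.
\end{itemize}
\end{thm}

Thus only single steps can cause a failure, and limit stages never do. No homogeneity or minimality is assumed. For the five classical forcings the criterion can be evaluated completely.

\begin{thm}\label{thm:five}
Consider a recurrent $\F$-iteration with $\F\subseteq\{\Sa,\Mi,\La,\Si,\Ma\}$. If $\Si\notin\F$ or $\Ma\in\F$, then it forces $\MS^*(\Sigma^1_3)$. Otherwise, and if $V=L$, it forces the negation.
\end{thm}

Recall that $A$ is \emph{Marczewski measurable} if every perfect set has a perfect subset that is contained in $A$ or disjoint from $A$. Regularity of $\mathbf\Delta^1_3$ sets in iterations of this kind was studied in \cite{FFK}. We obtain the next pointclass.

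\begin{cor}\label{cor:marc}
Under the equivalent conditions of Theorem~\ref{thm:criterion}, every $\mathbf\Sigma^1_3$ set is Marczewski measurable. In particular, there is no $\mathbf\Sigma^1_3$ Bernstein set in the Miller, Laver or Mathias model.
\end{cor}

To pass from $\MS^*$ to $\MS$, we determine the degrees.

\begin{thm}\label{thm:degrees}
Let $G$ be generic for an $\{\Sa,\Mi,\La\}$-iteration, let $r\in V[G]$ be a real, and let $\alpha$ be least with $r\in V[G_\alpha]$. Then $V[r]$ and $V[G_\alpha]$ have the same reals.
\end{thm}

For Sacks iterations this is known \cite{Miller83,Groszek,Kanovei}. For one step it is the minimality of Miller and Laver reals \cite{Miller84,Gray}, and Goldstern and Goto \cite{GG} recently proved it for $\Mi*\Sa$. Our proof uses guiding reals, which go back to Laver \cite{Laver}. Banerjee and Gaspar \cite{BG} used them to show that Laver forcing adds no $E_0$-quasi-generic reals, a result closely related to Proposition~\ref{prop:coding}.

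Two ideas in the proof of Theorem~\ref{thm:criterion} are taken from \cite{Sch}: replacing the witness of a $\Sigma^1_3$ formula by a code for a condition that adds one, and building a binary tree of generic sequences at a limit stage. The new step is Lemma~\ref{lem:branches}, which controls all branches of such a tree without any knowledge of the degrees.

Section~\ref{sec:prelim} sets up the iterations, and Section~\ref{sec:transfer} shows how to transfer statements between them. Section~\ref{sec:coding} proves Theorem~\ref{thm:degrees}. The positive results are proved in Section~\ref{sec:main} and the negative ones in Section~\ref{sec:counter}. We end with two questions.

\section{Tree forcings and their iterations}\label{sec:prelim}

For a tree $T\subseteq\omega^{<\omega}$ and $t\in T$, let $T_t$ consist of the nodes of $T$ comparable with $t$. A \emph{tree forcing} is a Borel set $\QQ$ of perfect trees that has a largest element and is closed under $T\mapsto T_t$. It is ordered by inclusion and reinterpreted in each model. Such a forcing is separative, and its generic filter is $\{T:g\in[T]\}$ for a new real $g$. We take Miller trees to split infinitely at each splitting node, and we identify a Mathias real with its increasing enumeration.

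Let $\mathsf{ZFC}^*$ be $\mathsf{ZC}$ together with $\Sigma_n$-collection, for a fixed large $n$. This theory is preserved by set forcing and holds in arbitrarily large $V_\theta$. Elementary submodels are always countable and taken in such a $V_\theta$. A \emph{candidate} is a countable transitive model of $\mathsf{ZFC}^*$ containing a code for the forcings under discussion.

\begin{definition}\label{def:nep}
A tree forcing $\QQ$ is \emph{nep} if the following holds in $V$ and in all its generic extensions. For every candidate $M$ and $T\in\QQ\cap M$, some $S\le T$ forces that the generic real is $\QQ^M$-generic over $M$.
\end{definition}

This is a form of Shelah's non-elementary properness \cite{Shelah}, and it implies properness. For the five classical forcings it follows from the usual fusion arguments; see \cite{Kellner06,Ikegami}.

Fix a countable family $\F$ of nep tree forcings, coded by a real in $V$. A \emph{pattern} is a function from an ordinal into $\F$. An $\F$-iteration $\PP$ is determined by its pattern $\pi\colon\lambda\to\F$. We write $\PP_\beta$ and $G_\beta$ for initial segments and $\bar g=\langle g_\beta:\beta<\lambda\rangle$ for the generic reals. By separativity,
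\begin{equation}\label{eq:filter}
p\in G\iff g_\beta\in[p(\beta)^{G_\beta}]\text{ for all }\beta\in\supp p.
\end{equation}
So a generic filter is determined by its reals, also over a candidate. By properness, $\PP/G_\beta$ is equivalent to an $\F$-iteration in $V[G_\beta]$. If $\PP$ is recurrent, then so are its tails, and every real of $V[G]$ appears at a stage below $\lambda$.

A \emph{copy} in $\PP$ of a countable pattern $\rho\colon\delta\to\F$ is an increasing map $e\colon\delta\to\lambda$ with $\pi\circ e=\rho$. We will use the following observation several times.

\begin{fact}\label{fact:limit}
Let $M$ be a candidate and let $R$ be an $\F$-iteration in the sense of $M$.
\begin{enumerate}
\item If $H$ is $R_\xi$-generic over $M$, $r\in R$, $r\res\xi\in H$, and $D\in M$ is dense in $R$, then there is $r'\le r$ in $D$ with $r'\res\xi\in H$.
\item Suppose that $r_0\ge r_1\ge\dots$ meets every dense open subset of $R$ in $M$. Suppose that $H_n$ is $R_{\xi_n}$-generic over $M$, that $H_{n+1}$ extends $H_n$, and that $r_n\res\xi_n\in H_n$. Then the $r_n$ generate an $R$-generic filter that extends every $H_n$.
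\end{enumerate}
\end{fact}

For (2), note that the restriction of this filter to $\xi_n$ is generic and contained in $H_n$, hence equal to it.

The next lemma is a variant of the iteration theorems for Suslin proper and nep forcing \cite{JS,Shelah,Kellner09}. We include the proof because we need partial maps.

\begin{lemma}\label{lem:sim}
Let $\PP$ be an $\F$-iteration with pattern $\pi$, let $M$ be a candidate, and let $R$ be an $\F$-iteration in $M$ with pattern $\rho$. Let $e$ be an increasing partial map from an interval $[\xi,\xi')$ of stages of $R$ into an interval $[\beta,\beta')$ of stages of $\PP$, with $\pi\circ e\subseteq\rho$. Suppose that $q\in\PP_\beta$ forces that $\dot H$ is $R_\xi$-generic over $M$, that $\dot r\in R_{\xi'}$, and that $\dot r\res\xi\in\dot H$.

Then there are $q'\in\PP_{\beta'}$ and a $\PP_{\beta'}$-name $\dot H'$ such that $q'\res\beta=q$, $\supp q'\setminus\beta\subseteq\ran e$, and $q'$ forces the following. The filter $\dot H'$ is $R_{\xi'}$-generic over $M$, it extends $\dot H$ and contains $\dot r$, and its real at each $\zeta\in\dom e$ is $g_{e(\zeta)}$.
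\end{lemma}

\begin{proof}
We use induction on $\xi'$, the case $\xi'=\xi$ being trivial.

Let $\xi'=\zeta+1$. If $\zeta\notin\dom e$, apply the induction hypothesis to get an $R_\zeta$-generic $H''\ni r\res\zeta$. Since $M[H'']$ is countable, the extension contains a generic over it through $r(\zeta)^{H''}$, and we take any one. If $\zeta\in\dom e$, apply the induction hypothesis with $e(\zeta)$ in place of $\beta'$. Then let $q'(e(\zeta))$ name the condition given by Definition~\ref{def:nep} for the candidate $M[H'']$ and the tree $r(\zeta)^{H''}$.

Let $\xi'$ be a limit. Choose $\xi=\xi_0<\xi_1<\dots$ cofinal in $\xi'$ and $\beta=\beta_0\le\beta_1\le\dots\le\beta'$ such that $e$ maps $[\xi_n,\xi_{n+1})$ into $[\beta_n,\beta_{n+1})$. List the dense open subsets of $R_{\xi'}$ in $M$ as $D_n$, and start with $q,\dot H,\dot r$. Given $q_n,\dot H_n,\dot r_n$, let $\dot r_{n+1}$ name an extension of $\dot r_n$ in $D_n$ whose restriction to $\xi_n$ lies in $\dot H_n$. The induction hypothesis for $\dot r_{n+1}\res\xi_{n+1}$ gives $q_{n+1}\in\PP_{\beta_{n+1}}$ and $\dot H_{n+1}$. By Fact~\ref{fact:limit}, $q'=\bigcup_nq_n$ works.
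\end{proof}

\begin{lemma}\label{lem:read}
Let $\PP$ be an $\F$-iteration, $p\in\PP$, and $\dot y$ a name for a real. Let $N$ be an elementary submodel containing these, and let $M,R,p^*,\dot y^*$ be the collapses of $N,\PP,p,\dot y$. Let $e\colon\delta\to\lambda$ enumerate $N\cap\lambda$. Let $B\subseteq(\omega^\omega)^\delta$ be the set of sequences of reals of those $R$-generic filters over $M$ that contain $p^*$, and let $f(\bar h)$ be the corresponding value of $\dot y^*$. Then $B$ and $f$ are Borel, some condition forces $\bar g\circ e\in B$, and
\[
\Vdash\ \bar g\circ e\in B\ \rightarrow\ p\in\dot G\wedge\dot y=f(\bar g\circ e).
\]
\end{lemma}

\begin{proof}
The generic filters containing $p^*$ form a Borel set, on which passing to the sequence of reals is a Borel injection. So $B$ and $f$ are Borel. The condition comes from Lemma~\ref{lem:sim}.

Suppose that $\bar g\circ e\in B$, with filter $H$, and put $e(\delta)=\lambda$. We claim that, for $\xi\le\delta$, the filter $H\res\xi$ is the collapse of $G_{e(\xi)}\cap N$. If this holds at $\zeta$, then $H\res\zeta$ and $G_{e(\zeta)}$ evaluate corresponding names for reals in the same way. Since conditions in $N$ have their support inside $N$, the claim follows by induction from \eqref{eq:filter}. The case $\xi=\delta$ gives the lemma.
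\end{proof}

We extend $f$ by a constant off $B$, and apply the lemma to several names at once when needed. By density, every real of $V[G]$ has the form $f(\bar g\circ e)$ with $f$ and $e$ coded in $V$.

\section{Transfer}\label{sec:transfer}

\begin{lemma}\label{lem:transfer}
Let $\rho\colon\delta\to\F$ be a countable pattern, $Z\subseteq(\omega^\omega)^\delta$ a $\mathbf\Sigma^1_2$ set, and $e$ a copy of $\rho$ in an $\F$-iteration $\PP$. The following are equivalent.
\begin{enumerate}
\item Some condition forces $\bar g\circ e\in Z$.
\item There is a candidate $M$, containing codes for $\rho$ and $Z$, in which (1) holds for some $\F$-iteration $R$ and some copy $e'$ of $\rho$.
\item Some condition with support contained in $\ran e$ forces $\bar g\circ e\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1)$\to$(2), collapse an elementary submodel. For (2)$\to$(3), apply Lemma~\ref{lem:sim} to the partial map $e\circ(e')^{-1}$ and the relevant condition of $R$. Membership in $Z$ is upwards absolute from generic extensions of $M$.
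\end{proof}

We call $Z$ \emph{$\rho$-positive} if these statements hold, and \emph{$\rho$-null} otherwise. For patterns of length one this agrees with the earlier terminology. Statement (2) does not mention $\PP$ or $e$, and it is $\Sigma^1_2$ in the codes. Hence being null is $\Pi^1_2$, and it is absolute between $V$ and its generic extensions.

In the next two lemmas, $G$ is generic for a recurrent $\F$-iteration.

\begin{lemma}\label{lem:realize}
In $V[G]$, a $\rho$-positive Borel set $B$ is never contained in a $\rho$-null $\mathbf\Sigma^1_2$ set $Z$.
\end{lemma}

\begin{proof}
Work in a stage containing all the codes. Given a condition $p$ of the tail, recurrence provides a copy $e$ of $\rho$ above $\supp p$. By Lemma~\ref{lem:transfer}(3), some extension of $p$ forces $\bar g\circ e\in B$. It also forces $\bar g\circ e\notin Z$.
\end{proof}

\begin{lemma}\label{lem:witness}
Let $A$ be $\Sigma^1_3$ with a parameter in $V[G_\beta]$. There is a $\Pi^1_2$ formula $\psi$ with a parameter in $V[G_\beta]$ such that, in $V[G]$:
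\begin{enumerate}
\item $\psi(x,w)$ implies $x\in A$;
\item if $\beta\le\alpha<\lambda$ and $x\in A\cap V[G_\alpha]$, then $\psi(x,w)$ holds for some $w\in V[G_\alpha]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=\{x:\exists y\,\varphi(x,y)\}$, where $\varphi$ is $\Pi^1_2$. Let $\psi(x,w)$ say two things. First, $w$ codes a countable pattern $\rho$, a Borel set $B$, a Borel function $f$, and a candidate witnessing that $B$ is $\rho$-positive. Second, the set $\{\bar h\in B:\neg\varphi(x,f(\bar h))\}$ is $\rho$-null. This formula is $\Pi^1_2$, and (1) follows from Lemma~\ref{lem:realize}.

For (2), work in $V[G_\alpha]$. Some condition $p$ of the tail forces $\varphi(x,\dot y)$ for some name $\dot y$. Lemmas~\ref{lem:read} and~\ref{lem:transfer}, applied to $p$ and $\dot y$, provide $w$.
\end{proof}

Let $\rho$ be a countable pattern of limit length $\delta$, and let $0=\delta_0<\delta_1<\dots$ be cofinal in $\delta$. A \emph{tree of copies} of $\rho$ in $\PP$ is a family $\langle e_s:\emptyset\ne s\in2^{<\omega}\rangle$ with the following properties.
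\begin{itemize}
\item If $|s|=n+1$, then $e_s\colon[\delta_n,\delta_{n+1})\to\lambda$ is increasing and $\pi\circ e_s\subseteq\rho$.
\item If $s$ precedes $t$ in the length-lexicographic order, then $\ran e_s$ lies below $\ran e_t$.
\end{itemize}
Each $z\in2^\omega$ then gives a copy $e_z=\bigcup_{n>0}e_{z\res n}$ of $\rho$. The point of the next lemma is that $z$ may depend on the generic.

\begin{lemma}\label{lem:branches}
If $Z$ is a $\rho$-null $\mathbf\Sigma^1_2$ set, then $\PP$ forces that $\bar g\circ e_z\notin Z$ for all $z\in2^\omega$.
\end{lemma}

\begin{proof}
Suppose that some condition forces $\bar g\circ e_{\dot z}\in Z$. Collapse an elementary submodel containing all these objects. We obtain a candidate $M$, an iteration $R$, a condition $r_0$, a tree of copies $\langle e^*_s\rangle$ and a name $\dot z^*$. Choose $0=\kappa_0<\kappa_1<\dots$ such that $\ran e^*_s\subseteq[\kappa_n,\kappa_{n+1})$ whenever $|s|=n+1$. List the dense open subsets of $R$ in $M$ as $D_n$.

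Let $\PP'$ be the $\F$-iteration with pattern $\rho$, and let $\bar g'$ be its generic sequence. We construct $q_n\in\PP'_{\delta_n}$ and $\PP'_{\delta_n}$-names $\dot H_n,\dot r_n$. The condition $q_n$ will force that $\dot H_n$ is $R_{\kappa_n}$-generic over $M$ and that $\dot r_n\res\kappa_n\in\dot H_n$.

Given these, let $\dot r_{n+1}$ name an extension of $\dot r_n$ that lies in $D_n$, decides $\dot z^*\res(n+1)$, and has its restriction to $\kappa_n$ in $\dot H_n$. The decided value is given by a $\PP'_{\delta_n}$-name $\dot s$. For each $s\in2^{n+1}$, apply Lemma~\ref{lem:sim} to $q_n$, $\dot H_n$, $\dot r_{n+1}\res\kappa_{n+1}$ and the partial map $(e^*_s)^{-1}$ from $[\kappa_n,\kappa_{n+1})$ onto $[\delta_n,\delta_{n+1})$. The resulting conditions all restrict to $q_n$. Mix them, and the resulting names, according to the value of $\dot s$. This defines $q_{n+1}$ and $\dot H_{n+1}$.

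Now force below $\bigcup_nq_n$. By Fact~\ref{fact:limit}, the $r_n$ generate an $R$-generic filter $H$ over $M$ that extends all the $H_n$. Let $\bar h$ be its sequence of reals, and let $z=(\dot z^*)^H$. By construction, $\bar h\circ e^*_z=\bar g'$. Since $r_0\in H$, we have $M[H]\models\bar g'\in Z$, and so $\bar g'\in Z$. Thus $Z$ is $\rho$-positive, a contradiction.
\end{proof}

\section{Coding the generics into a new real}\label{sec:coding}

In this section $\F=\{\Sa,\Mi,\La,\Si\}$. Call $D\subseteq2^\omega$ a \emph{partial transversal} if any two distinct elements of $D$ differ infinitely often.

\begin{prop}\label{prop:coding}
Let $\PP$ be an $\F$-iteration of length $\alpha>0$ whose last iterand, if there is one, is not $\Si$. Suppose that $p$ forces that $\dot y\in2^\omega$ and that $\dot y\notin V[G_\beta]$ for all $\beta<\alpha$. Let $\dot x$ be any name for a real. Then there are $q\le p$, a Borel partial transversal $D$, and a Borel function $c$ on $D$ such that $q\Vdash\dot y\in D\wedge\dot x=c(\dot y)$.
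\end{prop}

Theorem~\ref{thm:degrees} follows at once, by density, on coding $r$ as an element of $2^\omega$.

We first fix notation for fusion. A condition $T$ with stem $s$ has two \emph{halves}. For $\Sa$ and $\Si$, let $T^i=T_{s^\frown i}$. For $\Mi$ and $\La$, let $T^1=T_{s^\frown j}$ for the least $j$ with $s^\frown j\in T$, and let $T^0$ be the tree of the remaining branches. Repeated halving defines $T^v$ for $v\in2^{<\omega}$. The sets $[T^v]$, $v\in2^n$, partition $[T]$. Any two distinct branches are separated by these partitions for all large $n$.

Write $S\le_0T$ if $S\le T$ and, in the case of $\Mi$ and $\La$, the stems agree. Write $S\le_nT$ if $S^v\le_0T^v$ for all $v\in2^n$. The following facts are standard.
\begin{itemize}
\item Every sentence is decided by some $\le_0$-extension of any given condition.
\item For $\Sa,\Mi,\La$: if $S_v\le_0T^v$ for all $v\in2^n$, then $S=\bigcup_vS_v$ is a condition with $S^v=S_v$.
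\item For $\Si$: if $S\le T^v$ and $v\in 2^n$, then copying $S$ to the other parts gives $S'\le_nT$ with $(S')^v=S$.
\item If $T_{n+1}\le_nT_n$ for all $n$, then $\bigcap_nT_n$ is a condition that is $\le_nT_n$ for all $n$.
\end{itemize}

Consider an iteration of countable length $\delta$ and a finite partial function $\eta$ from $\delta$ to $\omega$. Write $q\le_\eta p$ if $q\le p$ and $q\res\beta\Vdash q(\beta)\le_{\eta(\beta)}p(\beta)$ for all $\beta\in\dom\eta$. For $u\in\prod_{\beta\in\dom\eta}2^{\eta(\beta)}$, the \emph{piece} $p^u$ is obtained by replacing each $p(\beta)$, $\beta\in\dom\eta$, with $p(\beta)^{u(\beta)}$. The pieces form a finite maximal antichain below $p$, and $q\le_\eta p$ implies $q^u\le p^u$.

As in \cite{Laver,BL}, fusion holds coordinatewise. That is, if $p_{k+1}\le_{\eta_k}p_k$ and the $\eta_k$ increase to infinity at each coordinate, then there is $q$ with $q\le_{\eta_k}p_k$ for all $k$.

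\begin{fact}\label{fact:decide}
If $\tau$ names an element of a finite set, then there is $q\le_\eta p$ all of whose pieces decide $\tau$.
\end{fact}

\begin{proof}
Use induction on $|\dom\eta|$, and let $\beta=\max\dom\eta$. In $V[G_{\beta+1}]$, extend the tail of $p$ to decide $\tau$. In $V[G_\beta]$, find $S\le_{\eta(\beta)}p(\beta)$ such that each $S^v$, $v\in2^{\eta(\beta)}$, decides the value so obtained. Apply the induction hypothesis to a $\PP_\beta$-name for the resulting list of values.
\end{proof}

The main work is to recover a single coordinate while respecting $\le_\eta$.

\begin{lemma}\label{lem:separate}
Let $\PP$ have countable length $\delta>0$, and let $p\Vdash\dot y\in2^\omega\setminus V$. If the first iterand is $\Si$, assume moreover that $p\Vdash\dot y\notin V[g_0]$. For every $\eta$ there are $q\le_\eta p$ and an analytic set $Y$ such that $q\Vdash(g_0,\dot y)\in Y$ and
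\begin{equation}\label{eq:sep}
(g,y),(g',y')\in Y\text{ and }g\ne g'\quad\Longrightarrow\quad y,y'\text{ differ infinitely often}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta\setminus\{0\}$ as an increasing union of finite sets $E_m$. Let $\eta_m$ have value $m$ on $E_m$ and value $0$ at $0$. Fix $m_0\ge\max\ran\eta$ with $\dom\eta\subseteq E_{m_0}\cup\{0\}$.

An \emph{$m$-guide} for a condition $r$ is a $\le_{\eta_m}$-decreasing sequence $\langle r_l:l\in\omega\rangle$ starting at $r$, together with reals $y_u$, one for each piece, such that $r_l^u\Vdash\dot y\res l=y_u\res l$. Guides exist by Fact~\ref{fact:decide}. We call the $y_u$ \emph{guiding reals}.

\smallskip
\emph{The construction when the first iterand is not $\Si$.} At each step we have a finite maximal antichain of strings $w\in2^{<\omega}$, called \emph{groups}. Each group has a condition $r_w$ and a guide of which $r_w$ is a term. At step $0$ the groups are the $w\in2^{m_0}$. The condition $r_w$ is $p$ with first coordinate $p(0)^w$, and it receives an $m_0$-guide.

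The later steps are arranged in rounds $m\ge m_0$. Round $m$ begins with the groups $w\in2^m$ and has one step for each of them. The step that \emph{treats} $w$ halves the first coordinate of $r_w$. This gives conditions $r_{w0},r_{w1}$ for two new groups, which replace $w$ and receive $(m+1)$-guides. All other groups keep their guides.

At the end of each step $k$ there are finitely many guiding reals. With $L_{-1}=0$, choose $L_k>L_{k-1}$ so that
\begin{equation}\label{eq:L}
\text{guiding reals of step $k$ that agree on }[L_{k-1},L_k)\text{ agree on }[L_{k-1},\omega).
\end{equation}
Then replace every $r_w$ by the $L_k$-th term of its guide.

At the start of round $m$, glue the $r_w$ into one condition $q_m$. Its first coordinate is $\bigcup_wr_w(0)$, and its tail is that of $r_w$ when $g_0\in[r_w(0)]$. Then $q_{m+1}$ is a $\le_m$-extension of $q_m$ at all coordinates in $E_m\cup\{0\}$. Let $q\le_\eta p$ be the fusion of the $q_m$.

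Let $G\ni q$ be generic, $g=g_0$ and $y=\dot y^G$. At the end of step $k$, the filter $G$ contains exactly one piece of exactly one $r_w$. Let $w_k$ be this group, and let $y^k$ be the guiding real of this piece. Then:
\begin{enumerate}
\item[(a)] $g\in[q(0)^{w_k}]$ and $y\res L_k=y^k\res L_k$;
\item[(b)] if step $k+1$ treats a group other than $w_k$, then $y^{k+1}=y^k$;
\item[(c)] for infinitely many $k$, step $k+1$ treats $w_k$ and $y^{k+1}\ne y^k$.
\end{enumerate}
Clause (c) holds because the reals $y^k\in V$ converge to $y\notin V$.

\smallskip
\emph{The construction when the first iterand is $\Si$.} Now the parts of the first coordinate cannot be extended independently, so we take the guides in $V[g_0]$. Let $N$ be an elementary submodel containing the data, and let $x\in[p(0)]$ be Silver generic over $N$. Finite modifications of $x$ are also generic over $N$.

During round $m$ the groups are the $w\in2^m$. We maintain a Silver tree $T\in N$ with $x\in[T]$, initially $p(0)$. For each group $w$ we maintain $\Si$-names in $N$ for a condition $r_w$ of the tail, initially the tail of $p$, and for a guide in the tail forcing, initially an $m_0$-guide. Let $\dot y_{w,u}$ name the reals of this guide. Let $x_w\in[T^w]$ result from changing $x$ to $w$ on the first $|w|$ splitting levels of $T$. The \emph{guiding real} of $(w,u)$ is now the value of $\dot y_{w,u}$ under the generic $x_w$.

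Round $m$ has one step treating each $w\in2^m$. This step replaces the guide of $w$ by an $(m+1)$-guide for the current $r_w$. The round ends with an extra step that treats no group. In it, each $w$ is replaced by $w0$ and $w1$, and both inherit the names of $w$.

At the end of every step $k$, choose $L_k$ as in \eqref{eq:L} and move each $r_w$ to the $L_k$-th term of its guide. Then shrink $T$ within $N$, keeping $x$ as a branch and keeping the first $|w|$ splitting levels, so that for each group $w$:
\begin{itemize}
\item $T^w$ decides $\dot y_{w,u}\res L_k$ for all $u$;
\item if $w$ was just treated, then $T^w$ decides, for each of its old names and each of its new names $\dot y_{w,u}$, whether the two are equal.
\end{itemize}
This is possible by treating the groups one at a time, since each $x_w$ is generic over $N$. The decisions agree with the evaluation under $x_w$. Glue and fuse as before to obtain $q\le_\eta p$.

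For a generic $G\ni q$, define $w_k$ and $y^k$ as before, and let $u_k$ index the piece in $G$. Clauses (a) and (b) hold. For (c), let $\hat y^k\in V[g_0]$ be the value of the current name $\dot y_{w_k,u_k}$ under $g_0$. These reals converge to $y\notin V[g_0]$, so $\hat y^{k+1}\ne\hat y^k$ for infinitely many $k$. For such $k$, step $k+1$ must treat $w_k$, and the tree $T^{w_k}$ chosen at that step forces the two names to differ. Hence $y^{k+1}\ne y^k$.

\smallskip
\emph{Verification.} In both cases, let $Y$ be the set of all $(g,y)$ for which one can choose, at every step $k$, a group $w_k$ and a guiding real $y^k$ of that step so that (a)--(c) hold. This set is analytic, and $q\Vdash(g_0,\dot y)\in Y$.

Suppose that $(g,y),(g',y')\in Y$, where $g\ne g'$ and $y,y'$ eventually agree. Take $k$ as in (c) for $(g,y)$, so large that $w_k\ne w'_k$ and that $y,y'$ agree from $L_{k-1}$ on. By (b), $y'^{\,k+1}=y'^{\,k}$. By (a) and \eqref{eq:L}, applied at steps $k$ and $k+1$, on the interval $[L_k,\omega)$ we have
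\[
y^{k+1}=y'^{\,k+1}=y'^{\,k}=y^k.
\]
Below $L_k$, both $y^{k+1}$ and $y^k$ agree with $y$. So $y^{k+1}=y^k$, contrary to the choice of $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coding}]
Apply Lemma~\ref{lem:read} to get $e$, $B$ and Borel functions $f,f'$ reading $\dot y,\dot x$. Let $\rho=\pi\circ e$ have length $\delta$, and note that $\rho$ does not end in $\Si$. Let $\PP'$ be the iteration with pattern $\rho$. By Lemma~\ref{lem:transfer}, some $p_0\in\PP'$ forces $\bar g\in B$.

This condition forces $f(\bar g)\notin V[G_\xi]$ for all $\xi<\delta$. Otherwise there would be $\xi<\delta$ and a Borel function $l$ for which $\{\bar h\in B:f(\bar h)=l(\bar h\res\xi)\}$ is $\rho$-positive. By Lemma~\ref{lem:transfer}, some condition of $\PP$ would then force $p\in\dot G$ and $\dot y\in V[G_{e(\xi)}]$, which is impossible.

List $\delta$ as $\langle\xi_j:j\in\omega\rangle$, and let $\eta_j$ increase to infinity at each coordinate. Given $p_j$, apply Lemma~\ref{lem:separate} in $V[G_{\xi_j}]$ to the tail of $p_j$ and the real $f(\bar g)$. The extra hypothesis for Silver forcing holds, since in that case $\xi_j+1<\delta$. We get $p_{j+1}\le_{\eta_j}p_j$ and a $\PP'_{\xi_j}$-name $\dot Y_j$ for an analytic set satisfying \eqref{eq:sep}, with $p_{j+1}\Vdash(g_{\xi_j},f(\bar g))\in\dot Y_j$. Let $p'$ be the fusion of the $p_j$.

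Apply Lemma~\ref{lem:read} to $p'$, with a submodel containing the whole construction. It yields a candidate $M$ and a $\rho$-positive Borel set $B'\subseteq B$ of generic sequences over $M$. Let $\bar h\ne\bar h'$ in $B'$ first differ at $\xi_j$. They give the same value $Y$ to the collapse of $\dot Y_j$. By $\Pi^1_1$ absoluteness, $Y$ satisfies \eqref{eq:sep} and contains both $(h_{\xi_j},f(\bar h))$ and $(h'_{\xi_j},f(\bar h'))$. So $f(\bar h)$ and $f(\bar h')$ differ infinitely often.

Therefore $f$ is injective on $B'$, the set $D=f''B'$ is a Borel partial transversal, and $c=f'\circ(f\res B')^{-1}$ is Borel. By Lemma~\ref{lem:transfer}, some condition of $\PP$ forces $\bar g\circ e\in B'$. It is compatible with $p$, and any common extension is as required.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume $\MS^*(\Sigma^1_3)$, and let $T,f,Z$ as in $(\star_\QQ)$ be coded in $V[G_\beta]$. The set $A=f''([T]\setminus Z)$ is $\Sigma^1_3$ in these codes. By density, there is $\gamma\ge\beta$ with $\pi(\gamma)=\QQ$ and $g_\gamma\in[T]$. Since $Z$ and the fibers of $f$ are null, $f(g_\gamma)\in A\setminus V[G_\gamma]$. So $A$ has a perfect subset.

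Conversely, assume $(\star_\QQ)$ for all $\QQ\in\F$. Let $A$ be $\Sigma^1_3$ with a parameter in $V[G_\beta]$, and let $x\in A\setminus V[G_\beta]$. Passing to the tail, we may assume that $\beta=0$. Let $\alpha>0$ be least with $x\in V[G_\alpha]$. Take $\psi$ from Lemma~\ref{lem:witness}, and take $w\in V[G_\alpha]$ with $\psi(x,w)$.

\smallskip
\emph{Case 1: $\alpha=\gamma+1$.} Let $\QQ=\pi(\gamma)$. By Lemma~\ref{lem:read} in $V[G_\gamma]$, there are $T\in\QQ$ and Borel functions $f,f'$ on $[T]$ such that $T$ forces that $f(\dot g)$ is new and that $\psi(f(\dot g),f'(\dot g))$ holds. Then the fibers of $f$ are null, and so is
\[
Z=\{h\in[T]:\neg\psi(f(h),f'(h))\}.
\]
Both statements are $\Pi^1_2$, so they hold in $V[G]$. There, $f''([T]\setminus Z)\subseteq A$, and this set has a perfect subset by $(\star_\QQ)$.

\smallskip
\emph{Case 2: $\alpha$ is a limit.} Work in $V$. Some $p\in\PP_\alpha$ forces $\psi(\dot x,\dot w)$ and $\dot x\notin V[G_\gamma]$ for all $\gamma<\alpha$. Apply Lemma~\ref{lem:read} to $\PP_\alpha$. We get $M,R,p^*,\dot x^*,e,B$ and functions $f,f'$ reading $\dot x,\dot w$. The pattern $\rho=\pi\circ e$ has limit length $\delta$, and
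\[
Z=\{\bar h\in B:\neg\psi(f(\bar h),f'(\bar h))\}
\]
is $\rho$-null. Fix $0=\delta_0<\delta_1<\dots$ cofinal in $\delta$, and list the dense open subsets of $R$ in $M$ as $D_n$. Let $\gamma<\lambda$ be arbitrary. By recurrence, there is a tree of copies $\langle e_s\rangle$ of $\rho$ in $\PP$ above $\gamma$.

We construct a condition $q$, with support above $\gamma$, and names $\dot H_s,\dot r_s$ for $s\in2^{<\omega}$. Start with $r_\emptyset=p^*$ and the trivial filter $H_\emptyset$. The condition $q$ will force the following whenever $|s|=n$ and $i<2$.
\begin{enumerate}
\item $H_s$ is $R_{\delta_n}$-generic over $M$ and contains $r_s\res\delta_n$.
\item $r_{s0},r_{s1}\le r_s$ lie in $D_n$ and decide incompatible initial segments of $\dot x^*$.
\item $H_{si}$ extends $H_s$, and its reals on $[\delta_n,\delta_{n+1})$ are $\bar g\circ e_{si}$.
\end{enumerate}
Given $H_s$ and $r_s$, the quotient $R/H_s$ forces below $r_s$ that $\dot x^*\notin M[H_s]$. So we can choose $r_{s0},r_{s1}$ as in (2), with restrictions to $\delta_n$ in $H_s$. Lemma~\ref{lem:sim}, applied to $e_{si}$, then gives $\dot H_{si}$ and the part of $q$ on $\ran e_{si}$. These applications are made in length-lexicographic order, so each one end-extends the condition built so far. Let $q$ be the union.

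Since $\gamma$ was arbitrary, every condition is compatible with such a $q$, and so some such $q$ lies in $G$. In $V[G]$, Fact~\ref{fact:limit} shows that for each $z\in2^\omega$ the conditions $r_{z\res n}$ generate an $R$-generic filter over $M$ with reals $\bar g\circ e_z$. Thus $\bar g\circ e_z\in B$. By (2), the map $z\mapsto f(\bar g\circ e_z)$ is a continuous injection. By Lemma~\ref{lem:branches}, no $\bar g\circ e_z$ lies in $Z$. Hence the range of this map is a perfect subset of $A$.
\end{proof}

Call $Z$ \emph{$\QQ$-measurable} if every $T\in\QQ$ has an extension $S$ with $[S]\subseteq Z$ or $[S]\cap Z=\emptyset$.

\begin{lemma}\label{lem:meas}
In the setting of Theorem~\ref{thm:criterion}, let $\QQ\in\F$. If every $\mathbf\Sigma^1_2$ set is $\QQ$-measurable in $V[G]$, then $(\star_\QQ)$ holds there.
\end{lemma}

\begin{proof}
Given $T,f,Z$, take $S\le T$ as in the definition. Since $[S]$ is positive, Lemma~\ref{lem:realize} shows that $[S]\cap Z=\emptyset$. If $f''[S]$ were countable, then $S$ would force the generic real into one of countably many null fibers. So $f''[S]$ is an uncountable analytic set, and it has a perfect subset.
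\end{proof}

\begin{proof}[Proof of the positive part of Theorem~\ref{thm:five}]
We verify the hypothesis of Lemma~\ref{lem:meas} for each $\QQ\in\F$. Brendle and L\"owe \cite{BrL} proved that all $\mathbf\Sigma^1_2$ sets are $\Sa$-, $\Mi$- or $\La$-measurable provided that over every $L[a]$ there is, respectively, a new, an unbounded or a dominating real. By recurrence, this covers those three forcings.

For $\Ma$ the argument is the usual one. Given $Z$ and $T$, there is a Mathias stage $\gamma$ such that $V[G_\gamma]$ contains the codes and $g_\gamma\in[T]$. Some $T'\le T$ with $g_\gamma\in[T']$ decides whether the generic real is in $Z$. Every infinite subset of a Mathias real is a Mathias real \cite{Mathias}. So the infinite subsets of $g_\gamma$ that begin with the stem of $T'$ are generic below $T'$. They are the branches of a condition $S\le T$, which is as required by Shoenfield absoluteness.

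Finally, if $\Si\in\F$, then $\Ma\in\F$ by assumption. Viewed as a set of characteristic functions, the body of a Mathias condition contains the body of a Silver tree. The natural homeomorphism from $2^\omega$ onto the body of a Silver tree maps Silver trees to Silver trees. So $\Ma$-measurability of all $\mathbf\Sigma^1_2$ sets implies their $\Si$-measurability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be $\Sigma^1_3(r)$, and let $\alpha$ be least with $r\in V[G_\alpha]$. By what we have just proved, $A$ has a perfect subset or is contained in $V[G_\alpha]$. In the second case, $A\subseteq V[r]$ by Theorem~\ref{thm:degrees}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:marc}]
We argue as in \cite{BrL,Sch}. Let the $\mathbf\Sigma^1_3$ set $A$ and the perfect set $K$ be coded in $V[G_\beta]$. If $A\cap K$ has no perfect subset, then it is contained in $V[G_\beta]$. Take a continuous injection $\phi\colon2^\omega\times2^\omega\to K$ coded in $V[G_\beta]$, and take $c\in2^\omega\setminus V[G_\beta]$. Then $\phi''(\{c\}\times2^\omega)$ is a perfect subset of $K$ disjoint from $V[G_\beta]$, and hence from $A$.
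\end{proof}

\section{Counterexamples}\label{sec:counter}

Throughout this section, $G$ is generic over $L$ for a recurrent $\F$-iteration with $\F\subseteq\{\Sa,\Mi,\La,\Si,\Ma\}$. The three propositions below complete the proofs of Theorems~\ref{thm:L} and~\ref{thm:five}.

\begin{prop}
If $\F\subseteq\{\Sa,\Mi,\La\}$, then $\MS(\Pi^1_3)$ fails in $L[G]$.
\end{prop}

\begin{proof}
As in \cite{Sch}, we use the least non-zero degree. The set
\[
A=\{x\notin L:\forall y\,(y\in L\vee x\in L[y])\}
\]
is $\Pi^1_3$. By Theorem~\ref{thm:degrees}, it consists of the reals in $L[g_0]\setminus L$. The preceding proof shows that every perfect set has an element outside $L[g_0]$.
\end{proof}

\begin{prop}
If $\Si\in\F$ and $\Ma\notin\F$, then in $L[G]$ there is a lightface $\Pi^1_2$ set that is not contained in $L$ and has no perfect subset.
\end{prop}

\begin{proof}
Let $Z$ be the union of all Borel partial transversals coded in $L$. This is a $\Sigma^1_2$ set. A Silver real over any $L[G_\gamma]$ lies outside $Z$. Indeed, if a condition forced it into a given partial transversal, then changing one free coordinate of that condition would give a second generic real in the same set. So $2^\omega\setminus Z$ is not contained in $L$.

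Let $K\subseteq2^\omega$ be perfect, and let $\phi\colon2^\omega\to K$ be a homeomorphism coded in $L[G_\gamma]$. Let $s$ be Sacks generic over $L[G_\gamma]$. Then $\phi(s)\notin L[G_\gamma]$, so Proposition~\ref{prop:coding} for $\PP_\gamma*\Sa$ gives $\phi(s)\in Z$. By Shoenfield absoluteness, $K\cap Z\ne\emptyset$ in $L[G_\gamma]$, and hence in $L[G]$.
\end{proof}

\begin{prop}
Suppose that $\Ma$ is used at a stage $\beta<\omega_1$. Then in $L[G]$ there are a real $b$ and a countable $\Pi^1_2(b)$ set that is not contained in $L[b]$.
\end{prop}

\begin{proof}
Take a real $a$ with $L[a]=L[G_\beta]$. Let $m=g_\beta$ and $r(k)=m(2k)$, and let $b$ code $(a,r)$. Let $A$ be the set of strictly increasing $x\in\omega^\omega$ such that $x(2k)=r(k)$ for all $k$ and no set in $L[a]$ splits $\ran x$. Then $A$ is $\Pi^1_2(b)$ and $m\in A$.

Suppose that $m\in L[a,r]$. Then a condition $(s,X)$ in the generic filter forces that a fixed formula with ordinal parameters defines $m$ in $L[a,r]$ from $a$ and $r$. By density, there is $k>|s|$ such that $X$ has two elements strictly between $m(2k)$ and $m(2k+2)$. Changing $m(2k+1)$ within this interval gives a different generic real below $(s,X)$ with the same $r$. This is a contradiction, so $m\notin L[b]$.

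It remains to show that every $x\in A$ is eventually equal to $m$. The five forcings have the Laver property, which countable support iterations preserve (see \cite{BJ}). Since $x(2k+1)<m(2k+2)$, there is thus $\Sigma\in L[a,m]$ with
\[
x(2k+1)\in\Sigma(k)\subseteq m(2k+2)\quad\text{and}\quad|\Sigma(k)|\le2^k
\]
for all $k$. We claim that there is $X\in L[a]$ with $\ran m\subseteq^*X$ such that, for all large $k$,
\begin{equation}\label{eq:isolate}
\Sigma(k)\cap X\cap\bigl(m(2k),m(2k+2)\bigr)\subseteq\{m(2k+1)\}.
\end{equation}

Work in $L[a]$, below any condition $(s,X_0)$ forcing that $\dot\Sigma(k)\subseteq\dot m(2k+2)$ and $|\dot\Sigma(k)|\le2^k$ for all $k$. Consider an extension $(t,X_1)$ with $|t|=2k+1$. By pure decision and fusion, we can shrink $X_1$ so that, for all $i<j$ in $X_1$, the condition $(t^\frown i^\frown j,X_1\setminus(j+1))$ decides $\dot\Sigma(k)$. Call the value $\Sigma_{i,j}$.

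By Ramsey's theorem, we can shrink further to an infinite set $X_t$ on whose triples $i<j<l$ the statements $i\in\Sigma_{j,l}$ and $j\in\Sigma_{i,l}$ have constant truth values. Both are false, because these sets have at most $2^k$ elements. Hence $(t,X_t)$ forces $\dot\Sigma(k)\cap X_t\subseteq\{\dot m(2k+1)\}$. The usual diagonalization gives $X\subseteq X_0$ such that $X\setminus(\max t+1)\subseteq X_t$ for all $t$ of odd length that properly extend $s$ by elements of $X$. Then $(s,X)$ forces \eqref{eq:isolate} for all large $k$. The claim follows by density.

The set $\ran x$ contains $\ran r$, so it meets $X$ in an infinite set. As $X$ does not split it, $\ran x\subseteq^*X$. Now \eqref{eq:isolate} gives $x(2k+1)=m(2k+1)$ for all large $k$.
\end{proof}

\section{Open questions}

For general $\F$, Theorem~\ref{thm:criterion} characterizes only $\MS^*(\Sigma^1_3)$. The Mathias model shows that $\MS(\Sigma^1_3,V)$ is strictly stronger, and we have no criterion for it beyond the five forcings treated here.

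\begin{quest}
For which nep tree forcings does a recurrent iteration over $L$ force $\MS(\Sigma^1_3)$? Does a recurrent countable support iteration of Cohen forcing do so?
\end{quest}

Corollary~\ref{cor:marc} does not apply to Silver forcing.

\begin{quest}
Is every $\mathbf\Sigma^1_3$ set Marczewski measurable in the Silver model over $L$?
\end{quest}

\end{document}
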